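# Polytope Diameters below Barnette's Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

In 1974 Barnette proved that a $d$-dimensional polytope with $n$ facets has diameter at most $\frac83\,2^{d-5}n$. The coefficient of $n$ in this bound is optimal for $d=3$. We show that it is not optimal for any $d\ge5$, by lowering the bound to $\frac73\,2^{d-5}n$. The proof compares a lower bound on the size of a cut in a simplicial $5$-polytope, from rigidity theory, with an upper bound on the size of a union of cuts, from the hard Lefschetz theorem.

## 1 Introduction

Let $\Delta(d,n)$ be the largest diameter of the graph of a $d$-dimensional polytope with $n$ facets. In three dimensions this function is known exactly: $\Delta(3,n)=\lfloor 2n/3\rfloor-1$ [10]. In higher dimensions much less is known. The Hirsch conjecture, that $\Delta(d,n)\le n-d$, was refuted by Santos [16], but the known counterexamples have large dimension [14], and the general upper bound of Kalai and Kleitman [9] is only quasi-polynomial.

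When the dimension is fixed, the diameter is linear in $n$. Larman [12] proved that $\Delta(d,n)\le 2^{d-3}n$, and Barnette [3] improved this to
$$\Delta(d,n)\le \tfrac13\,2^{d-2}\left(n-d+\tfrac52\right).$$
The coefficient of $n$ here is the exact three-dimensional value $2/3$, doubled once for each further dimension. The doubling argument is very general, and applies to abstract set systems [5]. To our knowledge the coefficient has not been lowered in any dimension since 1974, and whether it is optimal has remained open for every $d\ge4$.

We answer this question negatively for all $d\ge5$, by proving that
$$\Delta(d,n)\le \tfrac73\,2^{d-5}n .$$
This is smaller than Barnette's bound whenever $n>8d-20$. The improvement is by a constant factor. We do not determine the true coefficient, and the case $d=4$ remains open.

The new part of the argument is in dimension five. Larman and Barnette follow one facet at a time. We pass to the polar polytope, where these facets become vertices, and count all of them together. If two facets of a simplicial $5$-polytope are far apart, then many disjoint three-dimensional cuts separate them. A cut with $k$ vertices needs about $3k$ tetrahedra, while a subcomplex of the boundary has at most five tetrahedra per edge. Each cut therefore uses up about $3k/5$ edges, and each new vertex supplies about $k$. The difficulty is that $k$ varies from cut to cut. We control this variation by arranging the vertices in a forest.

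The closest earlier use of these tools is by Kalai [7], who applied the hard Lefschetz theorem and algebraic shifting to bound the diameters of the duals of neighborly polytopes. We use his shifting theorem for a different count, which needs no neighborliness assumption.

Section 2 constructs the cuts and bounds their sizes from below. Section 3 bounds their unions from above. Section 4 combines the two bounds in dimension five, and Section 5 carries the result to higher dimensions.

## 2 Cuts

### 2.1 Definitions

The maximum defining $\Delta(d,n)$ is attained by a simple polytope [11]. By polarity, it is therefore the largest diameter of the *dual graph* of a simplicial $d$-polytope with $n$ vertices. The nodes of this graph are the facets, and two facets are adjacent when they share a ridge.

**Definition 2.1.** A *height function* on a simplicial polytope is an integer-valued function $h$ on its facets that differs by at most one on adjacent facets. A *level* is an integer $t$ with $\min h<t\le\max h$. A vertex is *active* at level $t$ if it belongs to a facet of height less than $t$ and to a facet of height at least $t$.

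For instance, distance from a fixed facet is a height function. The levels at which a given vertex is active are consecutive. Every level has an active vertex, because the dual graph is connected.

**Definition 2.2.** A *$j$-cycle* is a set of $j$-dimensional simplices such that each $(j-1)$-dimensional simplex is a face of an even number of them. A cycle is *minimal* if it is nonempty and no nonempty proper subset is a cycle. We write $f_i(X)$ for the number of $i$-dimensional faces of a complex $X$, or of the complex generated by a cycle $X$.

### 2.2 The size of a minimal cycle

Fogelsanger [6] proved that, for $j\ge2$, the graph of a minimal $j$-cycle is generically rigid in $\mathbb R^{j+1}$. See [4] for a proof for cycles modulo two, as defined above. We need only the resulting edge count.

**Lemma 2.1 (Fogelsanger).** *For $j\ge2$, a minimal $j$-cycle with $k$ vertices has at least $(j+1)k-\binom{j+2}2$ edges.*

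For pseudomanifolds, the next statement is a case of the lower bound theorem [2, 17]. We obtain it for cycles by the usual summation over vertex links, after splitting the vertices whose links are not minimal.

**Lemma 2.2.** *A minimal $3$-cycle with $k$ vertices has at least $3k-10$ tetrahedra.*

*Proof.* In a $2$-cycle every edge belongs to at least two triangles. By Lemma 2.1, a minimal $2$-cycle with $m$ vertices therefore has at least $\frac23(3m-6)=2m-4$ triangles.

Let $C$ be a minimal $3$-cycle. The link of each vertex $v$ is a $2$-cycle. If this link is not minimal, partition it into two nonempty $2$-cycles, and replace $v$ by a new vertex $v'$ in the tetrahedra over one of the two. The result is a $3$-cycle with the same number of tetrahedra. It is minimal, because identifying $v'$ with $v$ would turn a nonempty proper subcycle into a nonempty proper subcycle of $C$.

Each such step increases the number of vertices, so the process stops. We obtain a minimal $3$-cycle $C'$ with $k'\ge k$ vertices, all of whose vertex links are minimal. Then
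$$4f_3(C')\ge\sum_v\,(2\deg v-4)=4f_1(C')-4k'.$$
Lemma 2.1 gives $f_1(C')\ge4k'-10$, so $f_3(C)=f_3(C')\ge3k'-10\ge 3k-10$. ∎

### 2.3 Nested cuts

Let $P$ be a simplicial $5$-polytope with a height function $h$, and let $I$ be an interval of levels. Choose facets $\sigma$ and $\tau$ of minimum and maximum height. For $t\in I$, define three sets of nodes of the dual graph:

- $S_t$ is the component containing $\sigma$ of the facets of height less than $t$.
- $B_t$ is the component containing $\tau$ of the facets outside $S_t$.
- $R_t$ is the complement of $B_t$.

The *cut* $C_t$ is the set of tetrahedra shared by a facet in $R_t$ and a facet in $B_t$. Let $V_t$ be its vertex set.

**Lemma 2.3.** *Each $C_t$ is a minimal $3$-cycle, and each of its tetrahedra lies between facets of heights $t-1$ and $t$.*

*Proof.* A facet of $R_t$ that is adjacent to $B_t$ must belong to $S_t$. Its neighbors in $B_t$ have height at least $t$, since otherwise they too would belong to $S_t$. This proves the claim about heights.

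The set $R_t$ consists of $S_t$ and some components of the complement of $S_t$, so it is connected. The cut $C_t$ is its boundary modulo two, and is therefore a nonempty cycle. Since $\partial P$ is a $4$-sphere, any cycle contained in $C_t$ is the boundary of some set of facets. That set cannot split either of the connected sets $R_t$ and $B_t$. Its boundary is therefore empty or equal to $C_t$. ∎

**Lemma 2.4.** *For each vertex $v$, the levels $t$ with $v\in V_t$ are consecutive.*

*Proof.* The facets containing $v$ are connected through ridges containing $v$. Thus $v\in V_t$ exactly when these facets meet both $R_t$ and $B_t$. As $t$ increases, $S_t$ grows, so $B_t$ shrinks and $R_t$ grows. ∎

Together, these lemmas give all that we will need about cuts.

**Theorem 2.1.** *The cuts $C_t$, for $t\in I$, are pairwise disjoint sets of tetrahedra of $\partial P$. They satisfy $|V_t|\ge5$ and $|C_t|\ge3|V_t|-10$. Each vertex of $V_t$ is active at level $t$, and the sets $V_t$ containing any given vertex are consecutive.*

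## 3 Sparsity of subcomplexes

### 3.1 Algebraic shifting

**Definition 3.1.** A simplicial complex whose vertices are positive integers is *shifted* if replacing a vertex of a face by a smaller positive integer not in that face always produces another face.

Kalai's symmetric algebraic shifting, over $\mathbb R$, assigns a shifted complex $X^s$ to every simplicial complex $X$. We use the following published properties; see [8] for a survey.

1. The complexes $X$ and $X^s$ have the same number of faces of each dimension.
2. If $X\subseteq Y$, then $X^s\subseteq Y^s$.
3. The number $e_r(X)$ of edges of $X^s$ with both endpoints greater than $r$ equals $f_1(X)$ minus the rank of the generic $r$-dimensional rigidity matrix of the graph of $X$ [8, 13].
4. If $P$ is a simplicial $d$-polytope, then each face of $(\partial P)^s$ is contained in a $d$-element set $F$ with the following property: for every positive integer $i\notin F$, all integers from $i+1$ to $d-i+2$ belong to $F$. This is Kalai's consequence [7, 8] of the hard Lefschetz theorem for simplicial polytopes.

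For $d=5$, the sets $F$ in property 4 are
$$\{2,3,4,5,6\},\qquad\{1,3,4,5,x\},\qquad\{1,2,4,x,y\},\qquad\{1,2,3,x,y\}.$$
Combining this list with property 2 gives:

**Observation 3.1.** *If $X$ is a subcomplex of the boundary of a simplicial $5$-polytope, then neither $\{5,6,7\}$ nor $\{3,4,6,7\}$ is a face of $X^s$.*

### 3.2 Counting tetrahedra

**Lemma 3.1.** *For $X$ as in Observation 3.1,*
$$f_3(X)\le e_2(X)+3e_3(X)+e_4(X).$$

*Proof.* Assign each tetrahedron $a<b<x<y$ of $X^s$ to its edge $\{x,y\}$. For $x=3,4,5$ there are at most $1,3,6$ choices of $\{a,b\}$, respectively. For $x\ge6$, shiftedness and Observation 3.1 force $b\le4$ and $\{a,b\}\ne\{3,4\}$, leaving at most five choices.

Whenever $\{5,y\}$ is an edge with $y>5$, so is $\{4,y\}$, and we may transfer one tetrahedron from the first edge to the second. After these transfers an edge holds at most one tetrahedron if $x=3$, at most four if $x=4$, and at most five if $x\ge5$. These are its contributions to the right-hand side. ∎

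Write $z_+=\max(z,0)$, and define
$$w(b)=(b-2)_++3(b-3)_++(b-4)_+ .$$
This function is nondecreasing. It is zero for $b\le2$, one for $b=3$, and $5(b-3)$ for $b\ge4$. It lets us restate Lemma 3.1 without reference to shifting.

**Theorem 3.1.** *Let $X$ be a subcomplex of the boundary of a simplicial $5$-polytope. Order its vertices arbitrarily, and let $b(v)$ be the number of neighbors of $v$ in $X$ that precede $v$. Then*
$$f_3(X)\le\sum_v w(b(v)).$$

*Proof.* Adding a new vertex with at most $r$ edges to a graph preserves independence of the rows of its generic $r$-dimensional rigidity matrix. The matrix for $X$ therefore has rank at least $\sum_v\min(b(v),r)$. By property 3, $e_r(X)\le\sum_v(b(v)-r)_+$. Now apply Lemma 3.1. ∎

## 4 Five-dimensional polytopes

In this section we keep the notation of Section 2.3. We write $k_t=|V_t|$, and let $m$ be the number of vertices in the union of the sets $V_t$. Our goal is to prove that $|I|\le 7m/3$.

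### 4.1 Cuts of equal size

The following special case shows how the two bounds fit together.

**Proposition 4.1.** *If all the numbers $k_t$ are equal, then $|I|\le5m/3$.*

*Proof.* Let $k$ be their common value and let $X$ be the complex generated by the cuts. Order the vertices by the first set $V_t$ that contains them. By Lemma 2.4, all earlier neighbors of a vertex belong to that first set, so there are at most $k-1$ of them. Theorems 2.1 and 3.1 give
$$(3k-10)\,|I|\le f_3(X)\le5(k-4)\,m,$$
and $5(k-4)/(3k-10)<5/3$. ∎

When the sizes vary, a single count of this kind is too weak, because edges supplied by the large cuts could be credited to the small ones. We will instead apply Theorem 3.1 once for each size threshold, to the cuts below that threshold, and take a weighted sum of the results.

### 4.2 Histories and their forests

**Definition 4.1.** A *history* is a sequence of sets $A_0,A_1,\dots,A_{2m}$ that begins and ends with the empty set and includes every $V_t$. Each step adds or removes one vertex, and each of the $m$ vertices is added once and removed once.

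A history exists by Lemma 2.4: pass from each $V_t$ to the next by changing the elements of their symmetric difference one at a time. We fix one history.

**Definition 4.2.** Suppose that $v$ is added to $A_i$ to form $A_{i+1}$. The *depth* of $v$ is $j(v)=|A_i|$. Its *excursion* is the part of the history from $A_i$ to the next set of the same size. The other vertices added during this excursion are the *descendants* of $v$, and $r(v)$ is their number.

Excursions are nested like matching parentheses, so this is the descendant relation of a rooted forest. A vertex of depth $j$ has exactly one ancestor of each depth $0,\dots,j-1$. The vertex removed at the end of the excursion of $v$ need not be $v$.

**Lemma 4.1.** *For every integer $\kappa\ge5$,*
$$\sum_{t:\,k_t\le\kappa}(3k_t-10)\ \le\sum_{v:\,j(v)<\kappa}w(j(v))\ +\sum_{v:\,j(v)=\kappa}\ \sum_{i=1}^{r(v)+1}w(\kappa-i).$$

*Proof.* Let $X$ be the complex generated by the cuts with $k_t\le\kappa$. By Theorem 2.1, the left-hand side is at most $f_3(X)$.

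Call a set of the history *small* if it has at most $\kappa$ elements. Every edge of $X$ lies in a small set. Order the vertices that occur in small sets by their first such occurrence, breaking ties arbitrarily. Since the sets containing a vertex are consecutive, the earlier neighbors of any vertex all belong to the first small set that contains it.

A small set can contain vertices absent from the preceding small set in only two ways.

- It is formed from that set by adding one vertex $v$, with $j(v)<\kappa$. Then $v$ has at most $j(v)$ earlier neighbors.
- The two sets are the ends of the excursion of a vertex $v$ of depth $\kappa$. Then the later set has $\kappa$ elements, of which at most $r(v)+1$ are new. Taken in reverse order, the new vertices have at most $\kappa-1,\kappa-2,\dots$ earlier neighbors.

Theorem 3.1 now bounds $f_3(X)$ by the right-hand side. ∎

Thus a vertex is expensive when it has many descendants relative to its depth. We measure this by setting
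$$\rho(v)=\frac{r(v)}{j(v)-3}\quad\text{if }j(v)\ge5,\qquad \rho(v)=0\quad\text{otherwise.}$$

**Lemma 4.2.** *For each $x>0$, the number $N(x)$ of vertices with $\rho(v)\ge x$ is at most $m/(1+x)$.*

*Proof.* Let $Y$ be the set of these vertices, and let $M$ consist of the members of $Y$ that have no descendant in $Y$. Put $Q=\sum_{v\in M}(j(v)-3)$.

Each member of $Y$ has depth at least five, and is a member of $M$ or an ancestor of one. Hence $|Y|\le Q$. The descendant sets of the members of $M$ are disjoint from each other and from $Y$, and together they contain at least $xQ$ vertices. Therefore $m\ge|Y|+xQ\ge(1+x)|Y|$. ∎

### 4.3 Charging the levels to the vertices

Multiply the inequality of Lemma 4.1 by
$$\frac1{3\kappa-10}-\frac1{3\kappa-7}=\frac3{(3\kappa-10)(3\kappa-7)}$$
and sum over all $\kappa\ge5$. The multipliers telescope, so each level contributes exactly one to the left-hand side. We obtain
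$$|I|\le\sum_v c(v),\tag{1}$$
where $c(v)$ collects the terms belonging to $v$. If $j(v)\le4$, then $c(v)=w(j(v))/5\le1$. Otherwise, writing $q=j(v)-3\ge2$ and $r=r(v)$,
$$c(v)=\frac{5q}{3q+2}+\frac3{(3q-1)(3q+2)}\sum_{i=1}^{r+1}w(q+3-i).\tag{2}$$

**Lemma 4.3.** *Every vertex satisfies $c(v)\le\frac53\,g(\rho(v))$, where*
$$g(x)=\frac32-\frac12(1-x)_+^2+\frac1{20}\Bigl(1-\frac92x\Bigr)_+^2 .$$

*Proof.* Since $g\ge1$ on $[0,\infty)$, the claim holds when $j(v)\le4$. Otherwise let $\rho=\rho(v)=r/q$, and let $\Sigma$ be the sum in (2). Because $(3q-1)(3q+2)\ge9q^2$,
$$\frac35\,c(v)\le1-\frac2{3q+2}+\frac{\Sigma}{5q^2}.$$

Suppose first that $r\le q-2$. Every argument of $w$ in $\Sigma$ is then at least four, so $\Sigma=\frac52(r+1)(2q-r-2)$ and
$$\frac\Sigma{5q^2}=\rho-\frac{\rho^2}2+\frac{1-\frac32\rho}{q}-\frac1{q^2}.$$
Using $\frac2{3q+2}\ge\frac2{3q}-\frac4{9q^2}$, we get
$$\frac35\,c(v)\le1+\rho-\frac{\rho^2}2+\frac{1-\frac92\rho}{3q}-\frac5{9q^2}.$$
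The first three terms sum to $\frac32-\frac12(1-\rho)^2$. For any real $a$ and any $z>0$ we have $az/3-5z^2/9\le a_+^2/20$. Taking $a=1-\frac92\rho$ and $z=1/q$ bounds the other two terms as required.

Suppose next that $r\ge q-1$. Then $\Sigma\le\sum_{b\le q+2}w(b)=1+\frac52q(q-1)$. Since $q\ge2$,
$$\frac35\,c(v)\le\frac32-\frac1{2q}+\frac1{5q^2}\le\frac32-\frac1{2q^2}.$$
In this case $(1-\rho)_+\le1/q$, so the last expression is at most $g(\rho)$. ∎

**Theorem 4.1.** *Let $I$ be an interval of levels of a height function on a simplicial $5$-polytope. Then $|I|$ is at most $7/3$ times the number of vertices that are active at some level in $I$.*

*Proof.* For $x\ge0$, the derivative
$$g'(x)=(1-x)_+-\frac9{20}\Bigl(1-\frac92x\Bigr)_+$$
is nonnegative, and it vanishes for $x\ge1$. By Lemma 4.2,
$$\sum_v g(\rho(v))=m\,g(0)+\int_0^1g'(x)N(x)\,dx\le m\left(\frac{21}{20}+\int_0^1\frac{g'(x)}{1+x}\,dx\right).$$
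The two parts of the last integral satisfy
$$\int_0^1\frac{1-x}{1+x}\,dx=2\ln2-1,\qquad \frac9{20}\int_0^{2/9}\frac{1-\frac92x}{1+x}\,dx\ge\frac9{20}\cdot\frac9{11}\cdot\frac19=\frac9{220}.$$
The factor multiplying $m$ is thus at most
$$2\ln2+\frac1{20}-\frac9{220}=1.395\ldots<\frac75.$$
By (1) and Lemma 4.3, $|I|\le\frac53\cdot\frac75\,m=\frac73m$. Each of these $m$ vertices is active at some level in $I$, by Theorem 2.1. ∎

## 5 Higher dimensions

It remains to apply Larman's doubling argument [12], in the greedy form used in [5]. Theorem 4.1 was stated for arbitrary height functions and intervals so that it can be applied directly to vertex figures.

**Lemma 5.1.** *Let $d\ge5$, and let $I$ be an interval of levels of a height function on a simplicial $d$-polytope. Then $|I|$ is at most $\frac73\,2^{d-5}$ times the number of vertices that are active at some level in $I$.*

*Proof.* We use induction on $d$, starting from Theorem 4.1. Let $d\ge6$, and partition $I$ into consecutive intervals $I_1,I_2,\dots$ as follows. Among the vertices active at the first level not yet covered, choose a vertex $v_i$ that remains active longest. Let $I_i$ consist of the uncovered levels of $I$ at which $v_i$ is active.

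No vertex is active in more than two of these intervals. For if a vertex were active in both $I_i$ and $I_{i+2}$, it would be active at the start of $I_{i+1}$ and would outlast $v_{i+1}$.

The vertex figure at $v_i$ is a simplicial $(d-1)$-polytope whose facets correspond to the facets containing $v_i$. It inherits a height function, and every member of $I_i$ is a level of that function. A vertex active in the vertex figure corresponds to a vertex of the original polytope that is active at the same level. By induction, $|I_i|$ is at most $\frac73\,2^{d-6}$ times the number of vertices active in $I_i$. Summing over $i$ counts each vertex at most twice. ∎

**Theorem 5.1.** *For all $d\ge5$ and $n>d$,*
$$\Delta(d,n)\le\tfrac73\,2^{d-5}\,n .$$

*Proof.* Take a simplicial $d$-polytope with $n$ vertices that has two facets at distance $\Delta(d,n)$ in its dual graph. Distance from one of these facets is a height function with levels $1,\dots,\Delta(d,n)$. Apply Lemma 5.1 to the interval of all its levels. ∎

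## 6 Conclusions

We have shown that Barnette's bound is not asymptotically tight in any dimension $d\ge5$: its coefficient of $n$ can be multiplied by $7/8$. The gain comes from counting the edges at all active vertices together. After the reduction to simplicial polytopes, the only ingredient that goes beyond the topology of the boundary and its links is the hard Lefschetz theorem, which has since been extended to simplicial spheres [1, 15].

Several questions remain. Is the coefficient $4/3$ optimal in dimension four? Can a similar count be repeated at each step of the induction, so as to reduce the base of the exponential? And how close to $7n/3$ can the diameter of a five-dimensional polytope be?
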